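\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}[prp]{Remark}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cM{\overline{\mathcal M}}
\def\fM{\overline{\mathfrak M}}
\def\s{\mathbf s}
\def\ba{\mathbf a}
\def\GW{\mathrm{GW}}
\def\RGW{\overline{\mathrm{GW}}}
\def\Aut{\mathrm{Aut}}
\def\Abs{\mathrm{Abs}}
\def\Rel{\mathrm{Rel}}
\def\PD{\mathrm{PD}}
\def\ev{\mathrm{ev}}
\def\pt{\mathrm{pt}}
\def\vd{\mathrm{vd}}
\def\vir{\mathrm{vir}}
\def\lr#1{\langle#1\rangle}

\begin{document}

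\title{Absolute and Relative Gromov-Witten Invariants:\\
Criteria for Equality and the Exceptional Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Tehrani and Zinger showed that the Gromov-Witten invariants of a symplectic manifold
equal its basic invariants relative to a hypersurface without relevant holomorphic curves,
outside an exceptional range of dimensions and genera.
We replace their assumption by a numerical one and, for projective hypersurfaces,
find the necessary and sufficient condition for the virtual cycles to agree
in every ambient manifold.
We then treat the exceptional range.
For primary invariants, we give a closed formula for the difference in every genus.
For arbitrary insertions, we show that the relative invariant is a polynomial in the degree
of the hypersurface whose constant term is the absolute invariant.
\end{abstract}

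\tableofcontents

\section{Introduction}
\label{intro_sec}

Let $(X,\omega)$ be a compact connected symplectic manifold of real dimension~$2n$ and
$V\subset X$ a symplectic hypersurface.
A curve of degree~$A$ in general position meets~$V$ at $A\cdot V$ points.
This suggests that the Gromov-Witten invariants of~$X$ should coincide with the relative
invariants of $(X,V)$ with simple contacts, up to the ordering of the contact points.
Tehrani and Zinger~\cite{TZ} proved this for hypersurfaces that carry no relevant curves,
except in a certain range of dimensions and genera, in which they found counter-examples.
We improve their theorem in two directions.
Theorems~\ref{eq_thm} and~\ref{VC_thm} concern the conditions under which the two invariants agree.
Theorems~\ref{dim4_thm} and~\ref{poly_thm} relate them in the exceptional range.

Homology and cohomology are taken with rational coefficients, except for curve classes.
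Let $\cM_{g,k}$ be the Deligne-Mumford space, understood to be a point if $2g+k<3$.
For $A\in H_2(X;\Z)$, let $\fM_{g,k}(X,A)$ be the space of stable maps and
$\fM^V_{g,k;\s}(X,A)$ the space of relative stable maps with ordered contacts
$\s=(s_1,\ldots,s_\ell)$.
For $\kappa\in H^*(\cM_{g,k})$ and $\alpha=\alpha_1\otimes\cdots\otimes\alpha_k$ in
$H^*(X)^{\otimes k}$, these spaces define invariants $\GW^X_{g,A}(\kappa;\alpha)$ and
$\GW^{X,V}_{g,A;\s}(\kappa;\alpha)$.
They are called \textsf{primary} if $\kappa=1$, and $\kappa$ is then omitted.
Put
$$\RGW^{X,V}_{g,A}(\kappa;\alpha)
=\frac1{(A\cdot V)!}\,\GW^{X,V}_{g,A;(1,\ldots,1)}(\kappa;\alpha),$$
and let this number be~0 if $A\cdot V<0$.
The identity in question is
\begin{equation}\label{eq_e}
\GW^X_{g,A}(\kappa;\alpha)=\RGW^{X,V}_{g,A}(\kappa;\alpha).
\end{equation}

For $B\in H_2(V;\Z)$, we write $B\preceq A$ if $\omega(B)<\omega(A)$ or if $B$ maps to~$A$.
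The hypersurface~$V$ is \textsf{$(g,A)$-hollow} if, for some tame almost complex structure,
it contains no non-constant curve of genus at most~$g$ in a class $B\preceq A$.
For such~$V$, \cite[Theorem~1]{TZ} gives~\eqref{eq_e} if $(g,A)\neq(1,0)$ and
either $g\le1$ or $n\ge5$.
It also gives~\eqref{eq_e} for primary invariants with $A\neq0$, unless $n=4$ and $g\ge3$.

The complex virtual dimension of $\fM_{h,0}(V,B)$ is
$$\vd(h,B)=\lr{c_1(V),B}+(n-4)(1-h).$$

\begin{dfn}\label{tr_dfn}
A symplectic hypersurface $V\subset X$ is \textsf{$(g,A)$-transparent} if it admits
a tame almost complex structure~$J_V$ such that every non-constant $J_V$-holomorphic map
from a connected nodal curve of arithmetic genus $h\le g$ in a class $B\preceq A$ satisfies
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $B\cdot V\ge h$ or $\vd(h,B)<0$;
\item\label{T2} $\lr{c_1(V),B}\ge0$ if $h=0$.
\end{enumerate}
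\end{dfn}

Hollow hypersurfaces are transparent.
By Gromov compactness, each condition persists under small changes of~$J_V$.
Thus \ref{T2} can be dropped if $V$ is semi-positive, and in particular if $n\le4$.
A transparent hypersurface can contain many curves.
For example, a smooth Fano hypersurface in~$\P^n$ of degree at least~$g$
is $(g,A)$-transparent for every~$A$.

\begin{thm}\label{eq_thm}
Suppose $V\subset X$ is $(g,A)$-transparent and $(g,A)\neq(1,0)$.
Then \eqref{eq_e} holds in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} $g\le1$ or $n\ge5$;
\item\label{cb} $n=4$ and $c_3(V)=c_1(V)c_2(V)$, or $n=3$ and $c_1(V)=0$;
\item\label{cc} $A\neq0$, either $n\le3$ or $(n,g)=(4,2)$, and $\deg\kappa<\mu_n$,
where $(\mu_1,\mu_2,\mu_3,\mu_4)=(8,4,2,2)$.
\end{enumerate}
\end{thm}

Examples~\ref{range_eg} and~\ref{chern_eg} show that these cases are sharp.
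In the projective category, the assumption on the curves in~$V$ can be made optimal as well.
The cycle version of~\eqref{eq_e} is
\begin{equation}\label{VC_e}
\big[\fM_{g,k}(X,A)\big]^{\vir}
=\frac1{(A\cdot V)!}\,f_*\big[\fM^V_{g,k;(1,\ldots,1)}(X,A)\big]^{\vir}
\in H_*\big(\fM_{g,k}(X,A)\big),
\end{equation}
where $f$ forgets the contact points and the right-hand side is~0 if $A\cdot V<0$.
Given a line bundle~$\cN$ on a projective manifold~$V$, we call a pair
$(h,B)\neq(1,0)$ \textsf{active} if
$$\lr{c_1(\cN),B}<h \qquad\hbox{and}\qquad
\big[\fM_{h,0}(V,B)\big]^{\vir}\neq0\in H_*\big(\fM_{h,0}(V,B)\big).$$

\begin{thm}\label{VC_thm}
Let $V$ be a projective manifold, $\cN$ a line bundle on~$V$, and $g\ge0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $X$ be a projective manifold containing~$V$ with normal bundle~$\cN$.
If $(g,A)\neq(1,0)$ and no active pair has $h\le g$ and $B\preceq A$, then \eqref{VC_e} holds.
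\item If some active pair has $h\le g$, then \eqref{VC_e} fails for $X=\P(\cN\oplus\cO_V)$
in some genus at most~$g$, for some $A\neq0$ and some~$k$.
\end{enumerate}
\end{thm}

\begin{crl}\label{ample_crl}
Let $X$ be a projective manifold of dimension $n\ge5$, $H$ an ample divisor, and
$V\in|\delta H|$ a smooth hypersurface.
If $(n-3)\delta>n+1$, then \eqref{VC_e} holds for all $(g,A)\neq(1,0)$.
This is the case if $\delta\ge4$, and also if $\delta\ge2$ and $n\ge8$.
\end{crl}

We now turn to the exceptional range.
For primary invariants with $A\neq0$, it consists of $n=4$ and $g\ge3$.
It is suggested at the end of~\cite{TZ} that the correction terms are unlikely
to have simple coefficients.
For primary invariants, they do.
Define
\begin{equation}\label{W_e}
T(q)=1+\sum_{a\ge0}(a+2)!\,t_a\,q^{a+2},\qquad
W_h=\big[q^{h-1}\big]\,\frac{\big(T(q)+qT'(q)\big)^h}{T(q)^{3h-2}}\qquad(h\ge2),
\end{equation}
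where $[q^j]$ extracts a coefficient.
Thus $W_2=0$, $W_3=4t_0$, $W_4=36t_1$, and $W_5=288t_2-56t_0^2$.
For $\ba=(a_1,\ldots,a_j)$, let $W_h(\ba)$ be the value of
$\partial_{t_{a_1}}\!\cdots\partial_{t_{a_j}}W_h$ at $t=0$.
With $\mathsf B_j$ denoting the Bernoulli numbers, let
\begin{equation}\label{N_e}
N_h(V)=\frac{(-1)^h\,|\mathsf B_{2h}\mathsf B_{2h-2}|}{4h\,(2h-2)\,(2h-2)!}\,
\big\langle c_3(V)-c_1(V)c_2(V),V\big\rangle.
\end{equation}

Let $\mathcal G_{g,k}(A)$ be the set of connected bipartite graphs~$\Gamma$,
with vertex set $\Gamma_X\sqcup\Gamma_V$, decorated as follows.
Each vertex has a genus~$g_v$, with $g_v\ge3$ on~$\Gamma_V$ and $b_1(\Gamma)+\sum g_v=g$.
The vertices in~$\Gamma_X$ have nonzero degrees~$A_v$ adding up to~$A$ and carry
the $k$~marked points.
Each edge has a label $a_e\ge0$.
We write $\ba_v$ for the labels of the edges at~$v$, $\alpha_v$ for the insertions at~$v$,
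and $\tau_{\ba_v}(\pt)$ for the descendant insertions $\psi^{a_e}\ev^*\pt$,
one for each edge at~$v$.
The usual signs for permuting odd classes are understood throughout.

\begin{thm}\label{dim4_thm}
Suppose $n=4$, $A\neq0$, and $V\subset X$ is $(g,A)$-transparent.
If all $\alpha_i$ have positive degree, then
\begin{equation}\label{dim4_e}
\RGW^{X,V}_{g,A}(\alpha)=\sum_{\Gamma\in\mathcal G_{g,k}(A)}
\frac{(-1)^{|\Gamma_V|}}{|\Aut\,\Gamma|}
\prod_{v\in\Gamma_V}\!N_{g_v}(V)\,W_{g_v}(\ba_v)
\prod_{v\in\Gamma_X}\!\GW^X_{g_v,A_v}\big(\alpha_v,\tau_{\ba_v}(\pt)\big).
\end{equation}
\end{thm}

If some $\alpha_i$ has degree~0, both primary invariants vanish.
Theorems~\ref{eq_thm} and~\ref{dim4_thm} thus complete the comparison of primary invariants
of nonzero degree in all dimensions and genera.
The first new case of~\eqref{dim4_e} reads
$$\GW^X_{4,A}(\alpha)-\RGW^{X,V}_{4,A}(\alpha)
=4N_3(V)\,\GW^X_{1,A}(\alpha,\pt)+36N_4(V)\,\GW^X_{0,A}\big(\alpha,\tau_1(\pt)\big).$$
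In genus~3, the difference is $4N_3(V)\,\GW^X_{0,A}(\alpha,\pt)$.
For a hypersurface of degree~$\delta$ in~$\P^4$,
$4N_3(V)=\delta(\delta^2-5\delta+8)/72576$, in agreement with \cite[Example~3]{TZ}.

Our last theorem places no restriction on $n$, $g$, or~$\kappa$.

\begin{thm}\label{poly_thm}
Fix $X$, $g$, $A\neq0$, $\kappa$, $\alpha$, and $\eta\in H^2(X)$.
Let $M=\min(n,3)\lfloor g/2\rfloor$.
There is a polynomial~$P$ of degree at most~$M$ such that
$$P(0)=\GW^X_{g,A}(\kappa;\alpha)\qquad\hbox{and}\qquad
P(\delta)=\RGW^{X,V}_{g,A}(\kappa;\alpha)$$
for every $(g,A)$-transparent hypersurface~$V$ Poincar\'e dual to~$\delta\eta$.
In particular, if $V_1,\ldots,V_{M+1}$ are $(g,A)$-transparent and $V_j$ is dual to~$j\eta$, then
\begin{equation}\label{poly_e}
\GW^X_{g,A}(\kappa;\alpha)
=\sum_{j=1}^{M+1}(-1)^{j-1}\binom{M+1}{j}\,\RGW^{X,V_j}_{g,A}(\kappa;\alpha).
\end{equation}
\end{thm}

\begin{rmk}\label{credit_rmk}
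All our proofs start from the degeneration to the normal cone of~$V$,
as in Maulik-Pandharipande~\cite{MP}, Hu-Li-Ruan~\cite{HLR}, and \cite[Section~3.2]{TZ}.
By~\cite{MP}, the relative invariants of a projective pair are determined recursively
by the invariants of~$X$ and~$V$.
The induction in Section~\ref{CM_sec} is modeled on that recursion.
The identity~\eqref{VC_e} for hollow~$V$ in case~\ref{ca} is due to Maulik
\cite[Corollary~3.3]{TZ}.
Positivity of the normal bundle is used for a genus~0 comparison by Hu-Ruan~\cite{HR};
see McDuff~\cite{Mc} for examples in which curves in~$V$ make the two invariants differ.
Lee-Yun~\cite{LY} compare~$X$ with its blowup relative to the exceptional divisor in all genera,
for centers of codimension at least~2 and dimension at least~4 that satisfy a positivity condition.
Their result is the closest one to the first alternative in~\ref{T1}.
The underlying vanishing is an instance of the virtual push-forward principle~\cite{Ma}.
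\end{rmk}

\begin{rmk}\label{limit_rmk}
Two questions are left open.
We expect that \ref{T2} can be removed by using compatible Kuranishi structures,
but we dispense with it only in Theorem~\ref{VC_thm}.
Also, Corollary~\ref{ghost_crl} gives the correction terms for arbitrary~$\kappa$
in closed form only if $n=4$.
For $n\le3$ and general~$\kappa$, our formula~\eqref{poly_e} involves several hypersurfaces.
\end{rmk}

The counter-examples with $A\neq0$ in~\cite{TZ} have $(n,g)=(1,2)$ and $(4,3)$.
The following ones, verified in Section~\ref{eg_sec}, fill out the whole exceptional range.

\begin{eg}\label{range_eg}
Let $1\le n\le4$, $g\ge2$, and let $q\ge0$ be even.
Suppose $q\ge\mu_n$, or else $n=4$ and $g\ge3$.
Then \eqref{eq_e} fails for some $\kappa$ of degree~$q$, some $A\neq0$,
and an ample $(g,A)$-hollow hypersurface in the product of a curve with~$\P^{n-1}$.
\end{eg}

\begin{eg}\label{chern_eg}
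Let $V$ be any compact symplectic manifold of real dimension $2n-2\le6$
that does not satisfy~\ref{cb}, and let $\cN$ be any complex line bundle on~$V$.
Then \eqref{eq_e} fails in genus~2 for the fiber class~$F$ of $X=\P(\cN\oplus\C)$,
although $V$ is $(2,F)$-hollow if the fibers have small area.
\end{eg}

Section~\ref{review_sec} lists the known results that we use.
Theorems~\ref{eq_thm} and~\ref{VC_thm} are proved in Section~\ref{eq_sec},
and Theorem~\ref{dim4_thm} in Section~\ref{dim4_sec}.
In Section~\ref{CM_sec}, we prove Theorem~\ref{poly_thm} and explain its bearing on
the approach of Cieliebak and Mohnke.

\section{Review of relative invariants}
\label{review_sec}

Let $\cN$ be the normal bundle of~$V$ and $\pi\colon Y=\P(\cN\oplus\C)\to V$ its completion.
Let $V_0$ be the zero section, with normal bundle~$\cN$, $V_\infty$ the section at infinity,
and $F$ the fiber class.
For a contact vector~$\s$, we always write $\ell$ for its length and $d$ for the sum of its entries.
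For $B\in H_2(V_0;\Z)$, put
$$\fM^Y_{h,k;\s}(B)=\fM^{V_\infty}_{h,k;\s}(Y,B+dF).$$
The complex virtual dimension of this space is
\begin{equation}\label{dim_e}
\big(\vd(h,B)+k+\ell\big)+\big(B\cdot V+d+1-h\big).
\end{equation}
We call a class on it \textsf{horizontal} if it is pulled back from
$\cM_{h,k+\ell}\times V^{k+\ell}$.
A \textsf{vertical insertion of weight} $m\ge1$ is a class $\psi_i^{m-1}\ev_i^*\PD(V_0)$
at one of the first $k$ marked points.

We take the following three standard properties of the invariants of~\cite{LR,Li} as given.
Apart from the presence of descendants, for which see~\cite{MP,HLR},
they are the ones used in \cite[Sections~3.2 and~4]{TZ}.

\medskip\noindent
\textbf{(P1) The sum formula} \cite{LR,Li}.
An invariant of~$X$ of genus~$g$ and degree~$A$ is a sum over connected bipartite graphs
of total genus~$g$ and total degree~$A$, with edges weighted by contact orders~$s_e$.
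The \textsf{$X$-vertices} stand for relative maps to $(X,V)$, and the \textsf{$Y$-vertices}
for the spaces $\fM^Y_{h,k;\s}(B)$.
A graph contributes $\prod_es_e/|\Aut|$ times an integral over the product of these spaces.
The integrand contains the diagonal class of~$V^2$ for each edge and the pull-back of~$\kappa$
by the gluing morphism.
An insertion~$\alpha_i$ becomes $\alpha_i$ at an $X$-vertex and $\pi^*(\alpha_i|_V)$
at a $Y$-vertex.
An insertion $\tau_{m-1}(\iota_*\gamma)$, with $\gamma\in H^*(V)$ and $\iota\colon V\to X$
the inclusion, may instead be confined to the $Y$-vertices.
It then becomes $\pi^*\gamma$ times a vertical insertion of weight~$m$.
Since non-constant curves have positive area, every nonzero class~$B$ in a contributing graph
satisfies $B\preceq A$.

\medskip\noindent
\textbf{(P2) Support.}
A tame almost complex structure~$J_V$ and a Ruan-Tian perturbation~$\nu$ on~$V$ lift,
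by means of a connection, to a pair on~$Y$ compatible with~$V_\infty$.
Relative maps for this pair project to $(J_V,\nu)$-maps; see \cite[Section~3.2]{TZ}.
An invariant therefore vanishes if its horizontal factor is dual to a cycle that misses
the image of the space of $(J_V,\nu)$-maps in $\cM_{h,k+\ell}\times V^{k+\ell}$.

\medskip\noindent
\textbf{(P3) Fiber classes} \cite[Section~1.2]{MP}.
The space $\fM^Y_{h,k;\s}(0)$ is a bundle over~$V$ with fiber $\fM^\infty_{h,k;\s}(\P^1,d)$.
Cap its virtual class with vertical insertions of total weight~$r$ and push the result
forward to $\cM_{h,k+\ell}\times V$.
The class obtained is Poincar\'e dual to
\begin{equation}\label{fiber_e}
e(\E^*\otimes TV)\;\theta\big(c_1(\cN)\big).
\end{equation}
Here $\E$ is the Hodge bundle, and $\theta(z)\in H^*(\cM_{h,k+\ell})[z]$ is
the corresponding $\C^*$-equivariant push-forward for $(\P^1,\infty)$.
The class~$\theta$ does not depend on~$V$ and is homogeneous of complex degree
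\begin{equation}\label{thdeg_e}
\begin{cases}h-1-d+r,&\hbox{if }2h+k+\ell\ge3;\\
2-k-\ell-d+r,&\hbox{if }h=0,~k+\ell\le2.\end{cases}
\end{equation}

\medskip
We also need two known computations.
For $h\ge2$, with $\lambda_i=c_i(\E)$ and $c_i=c_i(V)$,
\begin{equation}\label{euler_e}
e(\E^*\otimes TV)=\begin{cases}
1,&\hbox{if }n=1;\\
(-1)^h(\lambda_h-\lambda_{h-1}c_1),&\hbox{if }n=2;\\
-\lambda_h\lambda_{h-1}c_1+\lambda_h\lambda_{h-2}c_1^2,&\hbox{if }n=3;\\
\frac12(-1)^h\lambda_{h-1}^3(c_3-c_1c_2),&\hbox{if }n=4;\\
0,&\hbox{if }n\ge5;
\end{cases}
\end{equation}
see~\cite{GeP}.
If $n=4$, the integral of this class over $\cM_{h,0}\times V$ is~$N_h(V)$ by~\cite{FP}.
By \cite[Propositions~1.6 and~3.2]{OP}, the genus~0 invariants of $(\P^1,\infty)$
with one descendant and ordered contacts are
\begin{equation}\label{OP_e}
\int_{[\fM^\infty_{0,1;\s}(\P^1,d)]^{\vir}}\psi_1^a\,\ev_1^*\pt
=\begin{cases}1/d!,&\hbox{if }d+\ell=a+2;\\0,&\hbox{otherwise}.\end{cases}
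\end{equation}

A $Y$-vertex with $(h,B,k,\s)=(0,0,0,(1))$ will be called a \textsf{cap}.
For a cap, $\theta=1$.
Thus $j$~caps attached to an $X$-vertex leave $j$~simple contact points unconstrained
and contribute a factor of~$1/j!$.
The \textsf{basic graph} consists of one $X$-vertex and $A\cdot V$ caps.
It contributes the right-hand side of~\eqref{eq_e}.

\section{Proofs of Theorems~\ref{eq_thm} and~\ref{VC_thm}}
\label{eq_sec}

\subsection{Reduction to constant maps}
\label{reduce_subs}

As in~\cite{TZ}, we regularize the maps to~$V$ first and then lift the perturbation to~$Y$.
Vertical insertions are allowed in the next two lemmas for use in later sections.

\begin{lmm}\label{nonfiber_lmm}
Suppose $V$ is $(g,A)$-transparent, $0\neq B\preceq A$, $h+r\le g$,
and either $r=0$ or $n\le4$.
Then the product of a horizontal class with vertical insertions of total weight~$r$
integrates to~0 over $[\fM^Y_{h,k;\s}(B)]^{\vir}$.
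\end{lmm}

\begin{proof}
We take $J_V$ in Definition~\ref{tr_dfn} to be generic.
By~(P2) with $\nu=0$, we may assume that $B$ is represented by a nodal $J_V$-curve of genus~$h$.
Then
$$\vd(h,B)<0\qquad\hbox{or}\qquad B\cdot V\ge h+r.$$
For $r=0$, this is~\ref{T1}.
For $n\le4$, attach a constant component of genus~$r$, apply~\ref{T1},
and note that $\vd(h,B)\le\vd(h+r,B)$.

We use the following dimension bound.
If $2h+m\ge3$ and $\nu$ is small and generic, then the image in $\cM_{h,m}\times V^m$
of the compact space of $(J_V,\nu)$-maps of class~$B$ is covered by countably many smooth images
of manifolds of real dimension at most $2(\vd(h,B)+m)$; see
\cite[Theorem~3.16 and Proposition~3.21]{RT}.
Semi-positivity serves there to ensure that the sphere bubbles have non-negative Chern number.
For small~$\nu$, the bubbles lie in classes $B'\preceq A$, so \ref{T2} does the same.
If $h=0$ and $m\le2$, the bound holds with $\nu=0$, by passing to the underlying
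simple maps; see \cite[Sections~6.1 and~6.2]{MS}.

Suppose $\vd(h,B)<0$.
The relevant simple spheres have Chern number at least $\max(0,4-n)$,
and the simple tori have non-negative Chern number.
Hence $h\ge2$.
By the bound with $m=0$, there are no $(J_V,\nu)$-maps for a generic small~$\nu$ pulled back
from the unmarked universal curve, and (P2) applies.

Suppose instead that $\vd(h,B)\ge0$ and $B\cdot V\ge h+r$.
By~\eqref{dim_e}, we may assume that the horizontal class has real degree greater than
$2(\vd(h,B)+k+\ell)$.
If $h=1$ and $k+\ell=0$, it comes from a point and so vanishes.
Otherwise, a generic dual cycle misses the image by the bound with $m=k+\ell$,
and (P2) applies again.
\end{proof}

\begin{lmm}\label{fiber_lmm}
A $Y$-vertex with $B=0$ and vertical insertions of total weight~$r$ contributes~0
unless one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item it is a cap;
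\item $(h,k,\ell)=(0,1,1)$ and $d\le r$;
\item $2h+k+\ell\ge3$ and $d\le h-1+r$.
\end{enumerate}
\end{lmm}

\begin{proof}
In all other cases, the moduli space is empty or the degree~\eqref{thdeg_e} is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eq_thm}]
Apply~(P1) to $\GW^X_{g,A}(\kappa;\alpha)$.
By the two lemmas with $r=0$, each $Y$-vertex of a contributing graph is a cap or has
$B=0$ and $h\ge d+1$.
In the latter case, $h=1$ would force $d=0$.
The vertex would then be the whole graph, contrary to $(g,A)\neq(1,0)$.
So every contributing graph other than the basic one contains a $Y$-vertex with $B=0$ and $h\ge2$.
We call such a vertex a \textsf{ghost}.

In cases~\ref{ca} and~\ref{cb}, either there are no ghosts or their classes~\eqref{fiber_e}
vanish by~\eqref{euler_e}.
In case~\ref{cc}, each ghost has an edge, since $A\neq0$.
By~\eqref{dim_e}, its class has complex dimension
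\begin{equation}\label{ghostdim_e}
(3-n)(h-1)+d+\ell+k\ \ge\ 5-n.
\end{equation}
By~\eqref{euler_e}, the $V$-factors of its K\"unneth components have real dimension at most
$0,2,2,0$ for $n=1,2,3,4$, respectively.
The other factors thus have real dimension at least~$\mu_n$.
They pair to zero with the pull-back of~$\kappa$ if $\deg\kappa<\mu_n$.
\end{proof}

\subsection{Sections of a ruled surface}
\label{BN_subs}

The nonzero coefficients in Theorems~\ref{VC_thm} and~\ref{dim4_thm} come from one computation.
In this subsection, $V=C$ is a smooth connected projective curve of genus~$h$ and
$\cN=L$ is a line bundle on it.
With $m=k+\ell$, the space $\fM_{h,m}(C,[C])$ is the Fulton-MacPherson
compactification~$C[m]$.
Let $y_1,\ldots,y_\ell\in C$ be the positions of the last $\ell$~points.
They define a divisor $D=\sum s_iy_i$ in $C\times C[m]$.
Let $\mathcal K_L$ be the derived push-forward of $L(D)$ to~$C[m]$.
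Its rank is~$-\rho$, where $\rho=h-1-\deg L-d$.

\begin{prp}\label{BN_prp}
The projection $p\colon\fM^Y_{h,k;\s}([C])\to C[m]$ satisfies
$$p_*\big[\fM^Y_{h,k;\s}([C])\big]^{\vir}=c_\rho(-\mathcal K_L)\cap\big[C[m]\big].$$
\end{prp}

The proof compares stable maps with a linear space of sections, an idea that goes back to
Givental~\cite{Gi}.

\begin{proof}
The domain of each map consists of a principal component, isomorphic to~$C$,
and trees of rational curves lying over points of~$C$.
Let $U$ be the open set on which the principal component maps to~$Y$ itself,
rather than to one of the rubber components attached along~$V_\infty$.
Let $\C^*$ scale~$L$ with weight~$z$.
By relative virtual localization \cite[Theorem~3.6]{GV}, the equivariant push-forward is a sum
$$\Psi_L(z)+\Psi'_L(z)\in H^*(C[m])[z,z^{-1}]$$
of the contributions of the fixed loci inside and outside of~$U$.
This sum is a polynomial in~$z$, and we need its constant term.

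\emph{Step 1: $\Psi_L'$ contains only negative powers of~$z$.}
On a fixed locus outside of~$U$, the components mapped to~$V_0$ are contracted and rational.
Each connected union of them contributes $1/(z+c_1(L))$.
A degree~$j$ cover of a fiber contributes a factor of order~$z^{-j}$ if its end on~$V_0$
is a node or a marked point, the node factors included.
Otherwise, it contributes a factor of order~$z^{1-j}$.
Finally, the target is expanded, and smoothing it contributes the inverse of
$-z$ plus a nilpotent class.
The product is therefore of order at most~$z^{-1}$.

It remains to prove that
\begin{equation}\label{Psi_e}
\Psi_L(z)=\sum_{j\ge0}c_j(-\mathcal K_L)\,z^{\rho-j}.
\end{equation}

\emph{Step 2: \eqref{Psi_e} holds if $\deg L>2h-2$.}
In this case, $\mathcal K_L$ is a vector bundle.
The logarithmic tangent bundle of $(Y,V_\infty)$ is an extension of $\pi^*TC$ by $\cO_Y(V_0)$.
For a map in~$U$, the pull-back of $\cO_Y(V_0)$ has degree at least $\deg L$ on
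the principal component and non-negative degree on the others.
Hence it has no~$H^1$.
Degree~1 maps to~$C$ are unobstructed when the domain is allowed to vary.
The logarithmic model of~$U$ is therefore logarithmically smooth.
By the comparison of virtual classes in~\cite{AMW}, $[U]^{\vir}$ is the fundamental class
of the closure of the locus~$U^\circ$ of maps with smooth domain and unexpanded target.
Let $\widetilde U$ be the normalization of this closure.

A point of~$U^\circ$ consists of $m$~distinct points of~$C$ and a meromorphic section of~$L$
with polar divisor~$D$.
Thus $U^\circ$ is a dense open subset of the total space of~$\mathcal K_L$.
The universal section of $L(D)$ on $C\times\widetilde U$ is regular away from the points
at which rational trees are attached.
These points form a subset of codimension at least~2, so the section is regular everywhere.
We obtain an equivariant birational morphism $\widetilde U\to\mathcal K_L$ over~$C[m]$.
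It is proper: if a family in~$U^\circ$ converges in~$\mathcal K_L$, then the principal
component of its stable limit is the graph of the limiting section, so the stable limit lies in~$U$.
Hence $\Psi_L$ is also the localized push-forward of the fundamental class of the total space
of~$\mathcal K_L$.
This is the inverse of the equivariant euler class of~$\mathcal K_L$, as claimed.

\emph{Step 3: the general case.}
We show that both sides of~\eqref{Psi_e}, multiplied by $z^{\deg L}$,
depend polynomially on~$\deg L$.
For the right-hand side, this follows from
\begin{equation}\label{K_e}
\mathcal K_L=R\Gamma(C,L)+H^0\big(L(D)|_D\big),
\end{equation}
since the first summand is trivial and the Chern roots of the second depend linearly on~$c_1(L)$.

On a fixed locus in~$U$, the principal component is~$V_0$.
Its normal deformations contribute $z^{h-1-\deg L}$.
Remove from the domain the connected subcurve over~$V_0$ that contains this component.
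What remains is a disjoint union of, say, $j$~genus~0 curves, each lying over a point of~$C$.
Their moduli form a fiber bundle whose fiber does not depend on~$L$.
Its structure group is the torus~$(\C^*)^j$ that rescales the $j$~maps separately,
and it is associated with the fibers of~$L$ at the $j$~points.
The virtual class and the remaining normal directions are induced from equivariant ones on the fiber.
The rest of the contribution is thus a polynomial in the pull-backs of $c_1(L)=(\deg L)\,\pt$,
with coefficients independent of~$L$.
Along with Step~2, this establishes~\eqref{Psi_e} for all~$L$.
\end{proof}

For $L=\cO_C$, $\s=(1)$, and $h=2,3$, Proposition~\ref{BN_prp} gives the numbers 1 and~4
of \cite[Lemmas~4.3 and~4.5]{TZ}.

\subsection{The criterion for virtual cycles}
\label{VC_subs}

In the projective category, (P1) holds for cycles on $\fM_{g,k}(X,A)$; see~\cite{Li,AF}
and the proof of \cite[Corollary~3.3]{TZ}.
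A $Y$-vertex enters through its projection $p$ to $\fM_{h,k+\ell}(V,B)$,
or to~$V$ if $B=0$ and $2h+k+\ell<3$.
In the second case, only caps contribute by Lemma~\ref{fiber_lmm}.
In the first case, \cite[Proposition~13]{JPPZ} gives
\begin{equation}\label{JPPZ_e}
p_*\big[\fM^Y_{h,k;\s}(B)\big]^{\vir}=\Theta\cap\big[\fM_{h,k+\ell}(V,B)\big]^{\vir}.
\end{equation}
Here $\Theta$ is a tautological class, i.e.~a combination of boundary classes decorated by
$\psi$-classes and by classes built from~$c_1(\cN)$.
It is given by the same formula for all~$V$.
By~\eqref{dim_e}, its complex degree is $h-1-B\cdot V-d$.
If this degree is negative, then $\Theta=0$.
If it is zero, then $\Theta$ is a number depending only on $h$, $k$, and~$\s$.
Taking $V=C$ and $B=[C]$, we see from Proposition~\ref{BN_prp} that this number is~1.

The virtual class of $\fM_{h,m}(V,B)$ is the flat pull-back of that of $\fM_{h,0}(V,B)$
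if $B\neq0$ or $h\ge2$.
By the divisor and dilaton equations, one of these classes vanishes if and only if the other does.

\begin{proof}[Proof of Theorem~\ref{VC_thm}]
By~\eqref{JPPZ_e}, a contributing $Y$-vertex other than a cap has an active type $(h,B)$,
or has $(h,B,d)=(1,0,0)$.
The latter occurs only if $(g,A)=(1,0)$.
Under the assumptions of~(1), only the basic graph remains, which proves~(1).

For~(2), choose an active pair $(h,B)$ with $h$ minimal, and then with $\omega(B)$ minimal.
Let $X=Y$, with $V=V_0$, and put
$$k=h-1-\lr{c_1(\cN),B}\ge0,\qquad A=B+kF\neq0.$$
We cap the difference of the two sides of~\eqref{VC_e} in genus~$h$ with
$\prod_{i=1}^k\ev_i^*\PD(V_\infty)$ and push it forward to $\fM_{h,k}(V,B)$.
The resulting class~$\xi$ has complex dimension $\vd(h,B)+k$.
We show that $\xi\neq0$.

A graph contributing to~$\xi$ has a $Y$-vertex of active type.
By minimality, this type is $(h,B)$.
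The graph is therefore a tree, all other vertices have genus~0 and lie in fiber classes,
and all other $Y$-vertices are caps.
Since $V_\infty$ is disjoint from~$V$, the marked points lie on the $X$-vertices.
Let the $i$-th $X$-vertex have degree $d_iF$ and carry $k_i$ marked points.
Then $d_i\ge1$ and $\sum d_i=\sum k_i=k$.

The class of the $i$-th $X$-vertex can be pushed forward to the smooth space
$\cM_{0,k_i+1}\times V$, where it is dual to a cohomology class.
We then apply~\eqref{JPPZ_e} and integrate over the nodes leading to the vertices with $k_i=0$.
This exhibits the contribution of the graph as the push-forward of the cap product of
a cohomology class with
$$\big[\fM_{h,j}(V,B)\big]^{\vir}\times\prod_{k_i\ge2}\big[\cM_{0,k_i+1}\big],
\qquad\hbox{where}\quad j=|\{i:k_i\ge1\}|.$$
This cycle has complex dimension $\vd(h,B)+k-|\{i:k_i\ge2\}|$.
So the contribution vanishes unless all $k_i\le1$.
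In that case, there are exactly $k$~$X$-vertices and $d_i=k_i=1$ for all~$i$.
There is one such graph.
It has no automorphisms, and its class~$\Theta$ has degree~0.
Thus $\xi=[\fM_{h,k}(V,B)]^{\vir}\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ample_crl}]
By~\eqref{euler_e}, no pair $(h,0)$ is active.
By Mori's cone theorem~\cite{Mo}, $K_X+(n+1)H$ is nef.
If $B\neq0$ is effective and $h>B\cdot V$, it follows that
$$\vd(h,B)\le\lr{c_1(X),B}-(n-3)\,B\cdot V\le\big(n+1-(n-3)\delta\big)\,H\cdot B<0.$$
Hence there are no active pairs.
\end{proof}

\section{Proof of Theorem~\ref{dim4_thm}}
\label{dim4_sec}

Throughout this section, $n=4$.
We write the argument for a connected~$V$.
In general, $N_h(V)$ is a sum over the components of~$V$.
Each vertex in~$\Gamma_V$ is then assigned a component, and the point constraints on its edges
are placed on that component.

\subsection{The contribution of a ghost}

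Let $C$ be a smooth curve of genus~$h$, and let $\mathcal D_\s$ be the vector bundle on~$C^\ell$
with fibers $H^0(\cO_C(D)|_D)$.
Adding the points of~$D$ one at a time filters this bundle by line bundles and gives
\begin{equation}\label{cD_e}
c(\mathcal D_\s)=\prod_{i=1}^\ell\prod_{j=1}^{s_i}
\Big(1-jK_i+\sum_{i'<i}s_{i'}\Delta_{i'i}\Big).
\end{equation}
Here $K_i$ is the canonical class of the $i$-th factor and the $\Delta_{i'i}$ are the diagonals.

\begin{crl}\label{ghost_crl}
If $h\ge2$, the push-forward of $[\fM^Y_{h,k;\s}(0)]^{\vir}$ to $\cM_{h,k+\ell}\times V$
is the image of
$$N_h(V)\,\Big(c_{h-1-d}(-\mathcal D_\s)\cap\big[C[k+\ell]\big]\Big)\times[\pt].$$
\end{crl}

\begin{proof}
By~\eqref{euler_e}, the euler class in~\eqref{fiber_e} is $N_h(V)$ times the pull-back of
the point class of $\cM_{h,0}\times V$.
It thus annihilates $c_1(\cN)$ and fixes the stabilized unmarked domain to be~$C$.
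The claim follows from Proposition~\ref{BN_prp} with $L=\cO_C$ and from~\eqref{K_e}.
\end{proof}

By Section~\ref{reduce_subs}, the difference of the two sides of~\eqref{eq_e} is the sum
over the non-basic graphs in~(P1) whose $Y$-vertices are ghosts and caps.
Corollary~\ref{ghost_crl} and~\eqref{cD_e} make this sum explicit for every~$\kappa$.

Suppose now that $\kappa=1$ and all $\alpha_i$ have positive degree.
Then a ghost carries no marked points and contributes only if $d+\ell=h-1$.
It imposes the point class of~$V$ on each of its edges and has the coefficient
\begin{equation}\label{I_e}
N_h(V)\,I_h(\s),\qquad\hbox{where}\quad I_h(\s)=\int_{C^\ell}c_\ell(-\mathcal D_\s).
\end{equation}

\subsection{A generating series}

The numbers $I_h(\s)$ make sense for all $h\ge0$ and all~$\s$.
With variables $x_1,x_2,\ldots$ and $x_\s=x_{s_1}\cdots x_{s_\ell}$, define
$$\Phi_h(\zeta)=\sum_\s I_h(\s)\,\frac{x_\s}{\ell!}\,\zeta^{d+\ell},\qquad
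t_a(x)=\sum_{\s:\,d+\ell=a+2}\frac{x_\s}{\ell!\,d!}\,.$$
The sums are over ordered tuples, and the empty tuple contributes~1 to~$\Phi_h$.
The polynomial $t_a(x)$ encodes the invariants~\eqref{OP_e}.

\begin{lmm}\label{W_lmm}
For every $h\ge2$, $\ [\zeta^{h-1}]\Phi_h=W_h\big(t_0(x),t_1(x),\ldots\big)$.
\end{lmm}

\begin{proof}
We first show that $\Phi_h=\Phi_0^{1-h}$; this is a multiplicativity of the kind found
in~\cite{EGL}.
Expand the inverse of~\eqref{cD_e} formally in monomials in the $K_i$ and $\Delta_{i'i}$.
The diagonals in a monomial divide $\{1,\ldots,\ell\}$ into connected parts.
If the diagonals joining different parts are set to~0, then \eqref{cD_e} becomes the product of
the same expressions for the parts.
So both the coefficient and the integral of a monomial are products over its parts.
A connected monomial in $j$~indices integrates to~0 over~$C^j$ unless it has degree~$j$.
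In that case, its integral is $\pm(2h-2)$, with a sign independent of~$h$.
By the exponential formula, $\log\Phi_h$ is $2h-2$ times a series independent of~$h$,
which gives the claim.

For $C=\P^1$, \eqref{K_e} shows that $\mathcal D_\s+\cO=\cO(s_1,\ldots,s_\ell)^{\oplus(d+1)}$
in K-theory.
Thus
$$I_0(\s)=\binom{-d-1}{\ell}\,\ell!\,\prod_is_i=\frac{(d+\ell)!}{d!}\prod_i(-s_i).$$
Put $\phi(u)=1-\sum_ssx_su^{s+1}$ and $\chi(u)=1+\sum_sx_su^{s+1}$.
By the multinomial theorem, with $t_a=t_a(x)$ in~\eqref{W_e},
$$\Phi_0(\zeta)=\sum_{j\ge0}\zeta^j\,[u^j]\phi(u)^j,\qquad
T(q)=\sum_{j\ge0}q^j\,[u^j]\chi(u)^j.$$
Relate the variables by $\zeta=u/\phi(u)$ and $q=u/\chi(u)$.
Lagrange inversion gives
$$\Phi_0(\zeta)=\frac{\mathrm d\log u}{\mathrm d\log\zeta}\,,\qquad
T(q)=\frac{\mathrm d\log u}{\mathrm d\log q}=\frac{\chi}{\chi-u\chi'}=\frac\chi\phi\,.$$
It follows that $\zeta=qT$ and $\Phi_0(\zeta)=T^2/(T+qT')$.
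Therefore,
$$[\zeta^{h-1}]\Phi_h
=\operatorname*{Res}_{\zeta=0}\frac{\Phi_0^{1-h}\,\mathrm d\zeta}{\zeta^h}
=\operatorname*{Res}_{q=0}\frac{(T+qT')^{h-1}}{T^{2h-2}}\cdot
\frac{(T+qT')\,\mathrm dq}{q^hT^h}=W_h.\qedhere$$
\end{proof}

As a check, \eqref{cD_e} directly gives $I_5((3))=48$ and $I_5((1,1))=32$.
Since $t_0=x_1$ and $t_2=x_3/6+x_1^2/4$, both sides of the lemma equal $48x_3+16x_1^2$
for $h=5$.

\subsection{Cancellation}

We now apply~(P1) to each absolute invariant on the right-hand side of~\eqref{dim4_e},
placing all insertions $\tau_a(\pt)$ on the $Y$-vertices.
The number $W_h(\ba)$ vanishes unless $\sum(a_i+2)=h-1$.
The total weight of the vertical insertions is thus at most $\sum_{v\in\Gamma_V}g_v$,
and every $Y$-vertex satisfies $h+r\le g$.
By Lemma~\ref{nonfiber_lmm}, only the $Y$-vertices with $B=0$ contribute.

Those without descendants are caps and ghosts, the latter with the coefficients~\eqref{I_e}.
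A $Y$-vertex with an insertion $\tau_a(\pt)$ lies over a fixed point of~$V$.
It carries no other marked point, since all insertions from~$V$ have positive degree.
It has genus~0, since $e(\E^*\otimes\C^3)=\pm\lambda_h^3=0$ for $h\ge1$.
Such a vertex imposes the point class of~$V$ on each of its edges and has
the coefficient~\eqref{OP_e}.

Merge each $v\in\Gamma_V$ with the genus~0 $Y$-vertices that carry the descendants of its edges.
This does not change the genus of the graph.
Like a ghost, the merged vertex has genus~$g_v$, is joined only to $X$-vertices,
and imposes a point condition on each edge.
The right-hand side of~\eqref{dim4_e} thus becomes a sum over graphs as in~(P1),
with the same edge and automorphism factors.
In this sum, each $Y$-vertex other than a cap is chosen independently to be a ghost or
a merged vertex.
In genus~$h$, the exponential generating functions of the coefficients of these two kinds
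of vertices, with $x_s$ recording an edge of weight~$s$, are
$$N_h(V)\,[\zeta^{h-1}]\Phi_h\qquad\hbox{and}\qquad
-N_h(V)\,W_h\big(t_0(x),t_1(x),\ldots\big).$$
They add up to zero by Lemma~\ref{W_lmm}.
Only the basic graph is left, and it contributes $\RGW^{X,V}_{g,A}(\alpha)$.
This completes the proof of Theorem~\ref{dim4_thm}.

\section{Verification of the examples}
\label{eg_sec}

By Lemma~\ref{fiber_lmm}, a genus~2 ghost with an edge has $\s=(1)$.
Its class~$\theta$ has degree~0 and equals~1 by Proposition~\ref{BN_prp}.

\subsection{Products of a curve and a projective space}

Let $\Sigma$ be a curve of genus~$g_0$ and $X=\Sigma\times\P^{n-1}$.
Denote by $\sigma$ the point class of~$\Sigma$ and by $x$ the hyperplane class.
Let $A$ be the sum of $[\Sigma]$ and $b$~lines, with $b$ large; if $n=1$, let $b=0$.
By the product formula~\cite{Be} and the splitting axiom for~$\P^{n-1}$,
whose quantum euler class is $nx^{n-1}$,
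\begin{equation}\label{VI_e}
\GW^X_{g_0,A}\big(\sigma x^{j_1},\ldots,\sigma x^{j_k}\big)=n^{g_0}
\quad\hbox{if}\quad 0\le j_i<n,~~\sum_ij_i=nb+(n-1)(1-g_0).
\end{equation}
Let $H=a\sigma+x$ and let $V\in|\delta H|$ be smooth.
We take $a$ large and then $\delta$ large, so that $V$ is $(g,A)$-hollow by \cite[Remark~1.4]{TZ}.

First take $g_0=g-2$.
In every graph, some $X$-vertex dominates~$\Sigma$ and so has genus at least~$g_0$.
A contributing non-basic graph therefore has one ghost, of genus~2,
and one $X$-vertex, of genus~$g_0$ and degree~$A$.
Let $\kappa$ be the Arbarello-Cornalba class $\kappa_j$ with $j=\mu_n/2$.
By~\eqref{ghostdim_e}, the ghost carries no marked points and absorbs all of~$\kappa$.
If $\lambda$ is a polynomial in the Hodge classes, then $\kappa_j\lambda$ and $\psi_1^j\lambda$
have the same integral over~$\cM_{2,1}$.
By~\eqref{euler_e} and \cite[Table~2]{TZ}, the ghost thus imposes on its edge the class
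$$\gamma=\frac1{1152},\qquad\frac7{5760},\qquad-\frac{c_1(V)}{2880},\qquad 2N_2(V)\,\pt$$
for $n=1,2,3,4$, respectively.

The resulting relative invariant of genus~$g_0$ equals $\GW^X_{g_0,A}(\alpha,\iota_*\gamma)$.
Indeed, when (P1) is applied to the latter, all $Y$-vertices have genus~0.
By Lemma~\ref{fiber_lmm}, the one carrying $\iota_*\gamma$ is a single fiber and
the others are caps.
Hence
$$\GW^X_{g,A}(\kappa;\alpha)-\RGW^{X,V}_{g,A}(\kappa;\alpha)
=\GW^X_{g_0,A}(\alpha,\iota_*\gamma).$$
This is nonzero for suitable insertions~$\alpha$ as in~\eqref{VI_e}.
For $n=1,2$, this follows from the divisor equation.
For $n=3$, the coefficient of~$\delta^2$ in $\iota_*\gamma$ is a nonzero multiple of
$2a\sigma x+x^2$, and the first summand dominates for large~$a$.
For $n=4$, the coefficient of~$\delta^3$ in $\lr{c_3(V)-c_1(V)c_2(V),V}$ is
$$-\lr{c_1(X)H^3,X}=-(12a+2-2g_0)\neq0;$$
see~\eqref{chern_e} below.

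If $n=4$ and $g\ge3$, take $g_0=g-3$ and $\kappa=1$.
By Theorem~\ref{dim4_thm} and~\eqref{VI_e}, the difference is $4^{g_0+1}N_3(V)\neq0$
for a suitable~$\alpha$.

Finally, add a marked point with insertion~1, and multiply the pull-back of~$\kappa$ by
the boundary divisor on which the last two marked points come together.
This raises $\deg\kappa$ by~2 and changes neither invariant.
We thus obtain all cases of Example~\ref{range_eg}.

\subsection{Projective completions}

In Example~\ref{chern_eg}, take $k=1$ and $\alpha=\PD(V_\infty)\,\pi^*\gamma$ with
$\gamma\in H^*(V)$.
The only contributing non-basic graph consists of a genus~2 ghost and a fiber
carrying the marked point.
The difference of the two sides of~\eqref{eq_e} is therefore
$$\int_{\cM_{2,1}\times V}\kappa\,\gamma\,e(\E^*\otimes TV).$$
The classes $\lambda_2$, $\lambda_1\lambda_2$, and $\lambda_1^3$ are nonzero on~$\cM_{2,1}$.
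By~\eqref{euler_e} and Poincar\'e duality, this integral is nonzero for some $\kappa$
and~$\gamma$ whenever $n\le4$ and \ref{cb} fails.

\section{Varying the degree of the hypersurface}
\label{CM_sec}

Cieliebak and Mohnke~\cite{CM} obtain genus~0 invariants by counting curves relative to
a Donaldson hypersurface~\cite{D}.
The examples of~\cite{TZ} show that the analogous counts in higher genus can depend on
the hypersurface.
If $[\omega]$ is integral, Donaldson hypersurfaces of all sufficiently large degrees
are $(g,A)$-hollow \cite[Remark~1.4]{TZ}.
By~\eqref{poly_e}, a fixed alternating sum of the counts relative to such hypersurfaces
is independent of all choices and equals the absolute invariant, in every dimension and genus.
Our proof uses the absolute invariants, so it is a comparison and not an independent
construction of them.

\begin{proof}[Proof of Theorem~\ref{poly_thm}]
By Theorem~\ref{eq_thm}, we may assume that $n\le4$.
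Since the degree of~$P$ is bounded, it suffices to treat finitely many hypersurfaces at a time.
By Gromov compactness, only finitely many decompositions of~$A$ then contribute below.

Let $\cR\subset H^*(X)[\delta]$ be the subring generated by $H^*(X)$ and~$\delta\eta$.
The classes $c_1(\cN)$ and $c(V)$ are the restrictions of the elements $\delta\eta$ and
$c(X)(1+\delta\eta)^{-1}$ of~$\cR$.
In particular, $c_3(V)-c_1(V)c_2(V)$ is the restriction of
\begin{equation}\label{chern_e}
c_3(X)-c_1(X)c_2(X)+c_1(X)^2\,\delta\eta-c_1(X)\,\delta^2\eta^2.
\end{equation}
Let $\cR_0=\cR$ if $n\le3$, and let $\cR_0$ be the $\Q$-span of~\eqref{chern_e} if $n=4$.
For $\gamma\in\cR_0$, the class $\delta\eta\gamma$ is a polynomial in~$\delta$ of degree at most
$\bar n=\min(n,3)$ and vanishes at $\delta=0$.

We prove a more general statement by induction.
A \textsf{configuration}~$\Lambda$ consists of
\begin{itemize}
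\item finitely many pairs $(g_v,A_v)$ with $\omega(A_v)>0$ and $\sum A_v=A$;
\item $k_v$ marked points for each~$v$, with weights $m_i\ge0$ such that
\begin{equation}\label{weight_e}
G(\Lambda)+\sum_im_i\le g,\qquad\hbox{where}\quad G(\Lambda)=\sum_vg_v;
\end{equation}
\item a class on $\prod_v\cM_{g_v,k_v}$ and a class in $H^*(X)$ for each point of weight~0;
\item a partition of the points of positive weight into $b(\Lambda)$ blocks,
and a class $\gamma\in\cR_0$ for each block.
\end{itemize}
We associate two numbers with~$\Lambda$.
Both are integrals over a product of moduli spaces, one for each~$v$,
and both include the classes in the third item.

The number $\Rel(\Lambda)$ is defined by relative maps to $(X,V)$ with contact of order~$m_i$
at each point of positive weight.
All remaining contacts are simple, unordered, and unconstrained.
A block is constrained by the push-forward of $\gamma|_V$ under the small diagonal of~$V$.
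If the weights at some~$v$ add up to more than $A_v\cdot V$, then $\Rel(\Lambda)=0$.

The number $\Abs(\Lambda)$ is defined by stable maps to~$X$, with the class
$(m_i-1)!\,\psi_i^{m_i-1}$ at each point of positive weight.
A block is constrained by the push-forward of $\iota_*(\gamma|_V)=\delta\eta\gamma$
under the small diagonal of~$X$.
Thus $\Abs(\Lambda)$ is a polynomial in~$\delta$ of degree at most $\bar n\,b(\Lambda)$,
and it vanishes at~0 if $b(\Lambda)>0$.

Apply~(P1) to $\Abs(\Lambda)$, with the points of positive weight placed on the $Y$-vertices.
By~\eqref{weight_e} and Lemma~\ref{nonfiber_lmm}, all $Y$-vertices have $B=0$.
Each of them has an edge, because $A_v\neq0$.
Group the $Y$-vertices other than the caps into clusters, joining two of them
whenever they carry points of the same block.
Each cluster lies over a single point of~$V$.

We evaluate the clusters by~(P3) and integrate over the Deligne-Mumford spaces of their vertices.
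A cluster then imposes on its edges the push-forward of a class under the small diagonal of~$V$.
This class is a product of the insertions in the cluster and of Chern classes of~$\cN$ and~$V$;
each independent loop formed by vertices and blocks adds a factor of~$c_{n-1}(V)$.
It is therefore the restriction of an element of~$\cR$ that does not depend on~$V$.
By Lemma~\ref{fiber_lmm}, a cluster that contains no block is a single ghost.
So if $n=4$, the class is divisible by $c_3(V)-c_1(V)c_2(V)$ and comes from~$\cR_0$.

Each graph thus contributes a rational linear combination of numbers $\Rel(\Lambda')$.
The points of positive weight of~$\Lambda'$ are the edges of the clusters,
and its blocks are the clusters.
By Lemma~\ref{fiber_lmm}, $d\le h+r$ at each vertex of a cluster,
so $\Lambda'$ satisfies~\eqref{weight_e}.
In particular, once the caps are removed, the graphs belong to a finite list independent of~$V$.
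A cluster without a block uses up genus at least~2, and so
\begin{equation}\label{block_e}
b(\Lambda')+\lfloor G(\Lambda')/2\rfloor\le b(\Lambda)+\lfloor G(\Lambda)/2\rfloor.
\end{equation}

Order the configurations lexicographically by $\sum_v(2g_v-2+k_v)$ and $\sum_im_i$.
Both quantities are bounded below.
If the graph has a vertex as in Lemma~\ref{fiber_lmm}(3), then the first quantity drops.
Otherwise, each point of positive weight lies on its own vertex as in
Lemma~\ref{fiber_lmm}(2), with an edge of weight $d_i\le m_i$.
The first quantity is then unchanged, and the second drops unless $d_i=m_i$ for all~$i$.
In this last case, the graph contributes exactly $\Rel(\Lambda)$,
since by~\eqref{OP_e} each such vertex has the coefficient $m_i\,(m_i-1)!/m_i!=1$.
We conclude that
$$\Rel(\Lambda)=\Abs(\Lambda)-\sum_{\Lambda'<\Lambda}c_{\Lambda'}\Rel(\Lambda').$$
The sum is finite, the coefficients $c_{\Lambda'}\in\Q$ do not depend on~$V$,
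and every $\Lambda'$ has at least one block.

By induction and~\eqref{block_e}, $\Rel(\Lambda)$ is given by a polynomial in~$\delta$
of degree at most $\bar n\big(b(\Lambda)+\lfloor G(\Lambda)/2\rfloor\big)$.
This polynomial has the same value at~0 as $\Abs(\Lambda)$.
The first claim of the theorem is the case of the single pair $(g,A)$ with no blocks.
The identity~\eqref{poly_e} follows, since the $(M+1)$-st finite difference of~$P$ vanishes.
\end{proof}

\end{document}
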